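\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On completely regular maps whose fibers are surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a completely regular map of metric compacta whose fibers are surfaces is a locally trivial bundle, whatever the dimension of the base. This confirms, for compacta, the two-dimensional case of Shchepin's conjecture on Serre fibrations with manifold fibers.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to show that homeomorphisms between surfaces can be chosen to depend continuously on a parameter ranging over a compactum of arbitrary dimension. A {\em compactum} is a compact metric space, and a {\em surface} is a compact connected 2-manifold, with or without boundary. The homeomorphism group $\HH(M)$ of a surface $M$ carries the compact-open topology.

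A surjective map $p:E\to B$ of compacta is {\em completely regular} if for each $b\in B$ and $\e>0$ every point $b'$ close enough to $b$ admits a homeomorphism $p^{-1}(b)\to p^{-1}(b')$ that moves points by less than $\e$. Locally trivial bundles have this property. For finite-dimensional bases the converse is classical \cite{DH}.

\begin{theorem}[Dyer--Hamstrom]\label{DH}
A completely regular map onto a finite-dimensional compactum is a locally trivial bundle if its fibers are compact manifolds.
\end{theorem}

The proof combines Michael's finite-dimensional selection theorem \cite{Mi} with the local contractibility of homeomorphism groups, established in \cite{HD} for surfaces and in \cite{Ce}, \cite{EK} in general. For a surface the group $\HH(M)$ is even an $l_2$-manifold (see \cite{LM}), and the classification of homeomorphism groups of non-compact surfaces in \cite{BMSY} rests on this fact. However, such information does not by itself remove the restriction on the base. The homeomorphism group of the Hilbert cube is homeomorphic to $l_2$, while a countable product of disk bundles is completely regular but need not be locally trivial (cf.\ \cite{TW}).

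The problem for arbitrary bases is usually stated in the following form, see \cite{BCS1}, \cite{BCS2}.

\begin{conjecture}[Shchepin]
A Serre fibration over a locally arcwise connected metric base is locally trivial if all its fibers are homeomorphic to a fixed compact manifold of dimension $n\le4$.
\end{conjecture}

As recalled in \cite{BCS1}, a positive answer in dimension $n$ solves both the cell-like mapping problem and the Homeomorphism Group Problem in that dimension. The bound on $n$ reflects Dranishnikov's dimension-raising cell-like maps \cite{Dr}. The conjecture is true for $n=1$, see \cite{RSS}. For $n=2$ and infinite-dimensional bases, the best published result known to us is the following one from \cite{BCS1}.

\begin{theorem}[Brodsky--Chigogidze--Shchepin]\label{BCS}
Let $p:E\to B$ be a Serre fibration of locally connected compacta with all fibers homeomorphic to a given surface. If $B$ is an ANR, then $p$ has local sections.
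\end{theorem}

Our main result, proved in Section~\ref{s:main}, gives local trivializations and puts no condition on the compactum $B$.

\begin{theorem}\label{main}
Every completely regular map of compacta whose fibers are surfaces is a locally trivial bundle.
\end{theorem}

Two consequences are derived in Section~\ref{s:appl}. The first settles Shchepin's conjecture for $n=2$ in the setting of Theorem~\ref{BCS}.

\begin{theorem}\label{Serre}
A Serre fibration of locally connected compacta with all fibers homeomorphic to a given surface is a locally trivial bundle.
\end{theorem}

The second concerns local sections of quotient maps. In \cite{BMSY} such sections are obtained for particular towers of homeomorphism groups. Over compact sets they exist for every ambient Polish group.

\begin{theorem}\label{group}
Let $M$ be a surface and let $G$ be a Polish group containing $\HH(M)$ as a closed subgroup. Then the quotient map $G\to G/\HH(M)$ is a locally trivial bundle over every compact subset of $G/\HH(M)$.
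\end{theorem}

Our proofs need the compactness of the base and are strictly two-dimensional. They do not treat the cases $n=3,4$ of the conjecture, nor the Homeomorphism Group Problem for $n\ge3$.

The method is to select arcs rather than homeomorphisms, and to improve them with respect to one real function at a time. A function on a plane gives rise to a tree, and selections in trees exist over any base. Several ingredients are classical. Lemma~\ref{l:tame} is Lebesgue's straightening of functions. The use of asphericity in Lemma~\ref{l:tree} follows \cite{KW} and \cite{BCS1}. Arcs as limits of chains, and homeomorphisms as limits of matching subdivisions, belong to plane topology, for which we refer to \cite{Wh}. The main new step is Lemma~\ref{l:step}, which refines a chain simultaneously in all fibers.

\section{Selecting connected subsets of fibers}\label{s:sel}

In Sections~\ref{s:sel}--\ref{s:main}, $p:E\to B$ is a completely regular map of compacta whose fibers are surfaces. For $X\subset E$ put $X_b=X\cap p^{-1}(b)$, and let $\partial E=\bigcup_b\partial E_b$. Every path, disk or continuum considered below lies in a single fiber. The {\em oscillation} $\osc_X\phi$ of a function $\phi$ is the supremum of its oscillations on the fibers $X_b$. A set $X$ is {\em fiberwise connected} if every $X_b$ is non-empty and connected. A {\em fiberwise component} of $X$ is a subset each of whose fibers is a component of the corresponding fiber of $X$.

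\begin{definition}
A {\em $B$-continuum} is a closed fiberwise connected set $C\subset E$ such that $b\mapsto C_b$ is continuous in the Hausdorff metric. A {\em $B$-plane} is an open set $O\subset E\setminus\partial E$ with all fibers homeomorphic to $\IR^2$. If $\partial E=\emptyset$, we also require that the closure of $O$ contain no fiber of $p$.
\end{definition}

We shall use four elementary facts.

\smallskip
\noindent(F1) If $b_k\to b$, there are homeomorphisms $E_b\to E_{b_k}$ converging uniformly to the inclusion. We refer to them as {\em transport}. Transport shows that close points of a fiber are joined by small paths, uniformly in $b$. Consequently, if $O$ is open and $Z$ is open or is a $B$-continuum, then the points joined to $Z$ by a path in $O$ form an open set. This remains true if the path has to consist of $k$ pieces, on each of which a given continuous function has oscillation $<\tau$. For a compact set of such points, the paths can be found in a compact subset of $O$. In particular, if $Z\subset O$ is fiberwise connected, then the fiberwise component of $O$ containing $Z$ is open.

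\smallskip
\noindent(F2) If an open subset of $E$, or of a $B$-continuum, meets every fiber, then it contains a compact set meeting every fiber.

\smallskip
\noindent(F3) Let $U$ be a fiberwise connected open subset of a $B$-plane $O$. Its {\em hull} $\widehat U$ is obtained by adding to $U$ all disks in $O$ whose boundaries lie in $U$. By transport, $\widehat U$ is a $B$-plane, and it is relatively compact in $O$ if $U$ is. A connected subset of $E_b\setminus U$ either lies in $\widehat U$ or misses it. It misses $\widehat U$ if it is not contained in a compact subset of $O_b$. If neither of two sets $U,U'$ meets the hull of the other, then the two hulls are disjoint.

\smallskip
\noindent(F4) Let a simply connected 2-manifold be covered by open sets, no three of which meet. Form the graph whose vertices are the components of these sets and whose edges are the components of their pairwise intersections. This graph is a tree, since the canonical map to it is surjective on $\pi_1$. Thus the intersection of two vertices is connected or empty, and two vertices have at most one common neighbor.

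\begin{lemma}\label{l:grow}
Let $Z$ be a $B$-continuum, $O$ an open set, and $L$ a compact set each point of which is joined to $Z$ by a path in $O$. Then there is a $B$-continuum $Z'$ with $Z\cup L\subset Z'\subset Z\cup O$.
\end{lemma}

\begin{proof}
The joining paths can be taken in a compact set $L'\subset O$. Let $\beta:E\to[0,2]$ be continuous, equal to $0$ on $L'$ and to $2$ outside $O$. Let $w$ be a Whitney map with values in $[0,1)$, that is, a continuous function of a continuum which is strictly increasing with respect to inclusion. Put
$$\lambda(x)=\min\{\max\beta(X)+w(X): X\text{ is a continuum},\ x\in X,\ X\cap Z\ne\emptyset\}.$$
The function $\lambda$ is lower semicontinuous by the compactness of the hyperspace, and upper semicontinuous by transport. The closed set $Z'=Z\cup\{\lambda\le1\}$ satisfies the required inclusions. It is fiberwise connected, because $\lambda\le\lambda(x)$ on a minimizing continuum $X$ for $x$.

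It remains to check that $b\mapsto Z'_b$ is lower semicontinuous. Let $x\in Z'\setminus Z$, and let $U$ be a small neighborhood of $x$. A component of $X\setminus U$ meeting $Z$ is a proper subcontinuum of $X$ and meets $\overline U$. On this component $\lambda<1$. Thus $x$ is a limit of points of the same fiber lying in the open set $\{\lambda<1\}\subset Z'$.
\end{proof}

A continuous function $\phi:E\to\IR$ is called {\em tame} in a $B$-plane $O$ if $\phi(\Delta)=\phi(\partial\Delta)$ for every disk $\Delta\subset O$. Passing to a hull does not change the values of a tame function on a fiber.

\begin{lemma}\label{l:tame}
For each $B$-plane $O$, the functions tame in $O$ separate the points of every fiber of $p$.
\end{lemma}

\begin{proof}
Let $x_0\ne x_1$ lie in $E_b$. Choose disjoint arcs $\alpha_i\ni x_i$ ending at points $z_i$ of $\partial E_b$ or of $E_b\setminus\overline O$. Let $\psi:E\to[0,1]$ be continuous and equal to $i$ near $\alpha_i$. For $b'$ near $b$ choose points $z_i(b')\in E_{b'}\setminus O$ close to $z_i$. For $x\in E_{b'}$ put
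$$\psi_1(x)=\min_{X\ni x,\,z_0(b')}\max\psi(X),\qquad \phi(x)=\max_{X\ni x,\,z_1(b')}\min\psi_1(X),$$
where $X$ runs over continua. These functions do not depend on the choice of the points $z_i(b')$, and they are continuous by transport. Clearly $\phi\le\psi_1$ and $\phi(x_i)=i$.

For $c\in[0,1]$ the subsets $\{\psi_1\le c\}\ni z_0(b')$ and $\{\phi\ge c\}\ni z_1(b')$ of $E_{b'}$ are connected. So is $\{\phi\le c\}$, being the union of $\{\psi_1\le c\}$ and the components of $\{\psi_1>c\}$ that miss $z_1(b')$. If $\phi$ takes the value $c$ in a disk $\Delta\subset O_{b'}$, then both $\{\phi\le c\}$ and $\{\phi\ge c\}$ meet $\partial\Delta$. Hence $c\in\phi(\partial\Delta)$. Finally, multiply $\phi$ by a cut-off function of $b'$.
\end{proof}

By the Lindel\"of property, there is a sequence $(\phi_k)$ of functions tame in $O$ that separates the points of each fiber and in which every term occurs infinitely often. We call it a {\em test sequence} for $O$.

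\begin{lemma}\label{l:tree}
Let $Y,Z$ be fiberwise connected open subsets of a $B$-plane $\Omega$, and let $\phi:E\to\IR$ be continuous. Suppose that every fiber of $\Omega$ contains a path from $Y$ to $Z$ on which $\phi$ has oscillation $<\tau$. Then there is a fiberwise connected open set $N\subset\Omega$ which meets both $Y$ and $Z$ in every fiber and satisfies $\osc_N\phi\le5\tau$.
\end{lemma}

\begin{proof}
Cover $\Omega_b$ by the preimages of the intervals $(2j\tau,(2j+3)\tau)$, $j\in\IZ$, and form the tree of (F4). The vertices meeting $Y$ span a subtree, and so do those meeting $Z$. The intersection $S_b$ of these subtrees is non-empty by hypothesis, so it is a tree.

For an open set $U\subset B$ define a graph $S(U)$. Its vertices are the open subsets of $p^{-1}(U)$ whose fibers over $U$ are vertices of the trees $S_b$ with one and the same index $j$. Two of them are joined by an edge if they are adjacent over every point of $U$. There are simplicial restriction maps $S(U)\to S(U')\to S_b$ for $b\in U'\subset U$. By (F1), each finite subtree of $S_b$ lifts to $S(U)$ for small $U\ni b$, and two vertices that agree at $b$ agree near $b$. Therefore:
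\begin{itemize}
\item[$(*)$] finitely many finite subgraphs defined near $b$ lie, after restriction to a small neighborhood of $b$, in one finite tree.
\end{itemize}

We now choose three finite open covers of $B$. The data attached to a member of a cover are to be defined on a neighborhood of its closure. To each member $U$ of the first cover attach a vertex $x_U$. By $(*)$, we can attach to each member $U'$ of the second cover a finite tree $\Gamma_{U'}$ containing all $x_U$ with $U\cap U'\ne\emptyset$. By $(*)$ again, over each member $U''$ of the third cover all $\Gamma_{U'}$ with $U'\cap U''\ne\emptyset$ lie in one tree.

Let $\{V_e\}$ be a finite open cover such that the star of each $V_e$ lies in members $U_e,U'_e,U''_e$ of these three covers. For a simplex $\sigma$ of its nerve put $V_\sigma=\bigcap_{e\in\sigma}V_e$. We construct maps $g_\sigma:\sigma\to S(V_\sigma)$ compatible with restriction to faces. Send a vertex $e$ to $x_{U_e}$, and an edge $\{e,e'\}$ to a path in $\Gamma_{U'_e}$. The boundary of a triangle containing $e$ is then sent into a tree over $U''_e$, so the map extends over the triangle. It extends over all higher simplices because graphs are aspherical.

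Composing with a canonical map from $B$ to the nerve gives a point $g(b)\in S_b$ for each $b$. Let $N_b$ be the union of the one or two vertices whose open stars contain $g(b)$. The continuity of the maps $g_\sigma$ shows that $N=\bigcup_bN_b$ is open. The other properties are clear.
\end{proof}

\begin{lemma}\label{l:sec}
Every $B$-plane $O$ contains the image of a section of $p$. Consequently, each compact subset of $O$ lies in a $B$-continuum contained in $O$.
\end{lemma}

\begin{proof}
By (F1) and (F2), a fiberwise connected open set contains a relatively compact one. Let $(\phi_k)$ be a test sequence. Applying Lemma~\ref{l:tree} with $Y=Z=\Omega$, shrinking, and taking hulls, we obtain $B$-planes $O=O_0\supset O_1\supset\cdots$, each relatively compact in the preceding one, with $\osc_{O_k}\phi_k<1/k$. Their intersection has exactly one point $s(b)$ in each fiber. Since the sets $O_k$ are open, every function $\phi_k\circ s$ is continuous. Hence so is $s$. The second assertion follows from Lemma~\ref{l:grow}.
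\end{proof}

\section{Constructing continuous families of arcs}\label{s:arcs}

A sequence of subsets of $E$ is a {\em chain} if consecutive members meet in every fiber and non-consecutive members are disjoint.

Fix a $B$-plane $O$, a function $\phi$ tame in $O$, and $\tau>0$. Call a path {\em short} if $\phi$ has oscillation $<\tau$ on it.

\begin{definition}
A {\em gap} $(G;C,K;C',K')$ consists of a $B$-plane $G\subset O$, disjoint $B$-continua $C,C'$ none of whose fibers is contained in $G$, and $B$-continua $K\subset C\cap G$ and $K'\subset C'\cap G$. The gap has {\em length} $\le k$ if every fiber of $G$ contains a path from $K$ to $K'$ which consists of $k$ short paths and misses the closure of $(C\setminus K)\cup(C'\setminus K')$.
\end{definition}

\begin{lemma}\label{l:step}
Let $(G;C,K;C',K')$ be a gap of length $\le k$ and let $U$ be an open neighborhood of $C'$. Then there is a chain of $B$-continua $C,C_1,\dots,C_k,C''$ such that
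$$C_i\subset G,\qquad \osc_{C_i}\phi\le7\tau,\qquad C'\subset C''\subset C'\cup(U\cap G).$$
\end{lemma}

\begin{proof}
Choose open subsets $V\supset C\cap G$ and $V'\supset C'\cap G$ of $G$ with disjoint closures and with $V'\subset U$. By (F1), we may assume that each point of $V$ is joined to $C$ by a short path in $G\setminus C'$, and that each point of $V'$ is joined to $C'$ by a short path in $G\setminus C$. Let $V_0$ and $V_0'$ be the fiberwise components of $V$ and $V'$ containing $K$ and $K'$.

The path given in $G_b$ has a subpath from $K$ to $K'$ whose other points lie in a component $\Omega_b$ of $G_b\setminus(C\cup C')$. This component meets both $V_0$ and $V_0'$. Apply (F4) to the cover of $G_b$ by $G_b\setminus(C\cup C')$ and $V_b\cup V'_b$. It shows that $\Omega_b$ is the only component with this property, and that it meets $V_0$ and $V_0'$ in connected sets. By the uniqueness and (F1), the set $\Omega=\bigcup_b\Omega_b$ is open. It is a $B$-plane, since a disk in $G_b$ with boundary in $\Omega_b$ can meet neither $C$ nor $C'$.

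Put $Y=\Omega\cap V_0$ and $Y'=\Omega\cap V_0'$. Let $Z$ be the set of points joined to $Y'$ by $k-1$ short paths in $\Omega$ (so $Z=Y'$ if $k=1$). The sets $Y$ and $Z$ are open and fiberwise connected, and in each fiber of $\Omega$ a short path joins them. Let $N$ be given by Lemma~\ref{l:tree}, and put
$$W=\{x\in G:|\phi(x)-\phi(y)|<\tau\text{ for some }y\in N_{p(x)}\}.$$
This set is open and $\osc_W\phi\le7\tau$. Since $N$ meets $V$, every fiber of $W$ contains a path from $N$ to $C$ lying in $\Omega$ except for its end point.

Suppose $k=1$. Then the same is true for $C'$. The fiberwise component of $W$ containing $N$ is a $B$-plane, because $\phi$ is tame, and it meets $C$ and $C'$ in every fiber. By (F2) and Lemma~\ref{l:sec}, it contains a $B$-continuum $C_1$ meeting $C$ and $C'$ in every fiber. Put $C''=C'$.

Now let $k\ge2$. We construct $C_1$ together with a gap of length $\le k-1$. The fiberwise component $N^+$ of $W\cap\Omega$ containing $N$ is a $B$-plane. Choose a compact set $L\subset N\cap Z$ meeting every fiber. Choose a compact set $A\subset\Omega$ such that each point of $L$ is joined to $Y'$ by $k-1$ short paths in $A$. Let $V_1\subset V$ be an open neighborhood of $C\cap G$ whose closure misses $A$.

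In every fiber some point of $N^+$ is joined to $C$ by a path in $W\cap V_1$. By (F1), (F2) and Lemma~\ref{l:sec}, there is a $B$-continuum $K_1\subset N^+$ which contains $L$ and contains such a point in every fiber. By (F2) and Lemma~\ref{l:grow}, there is a $B$-continuum $C_1$ meeting $C$ in every fiber such that
$$K_1\subset C_1\subset K_1\cup(W\cap V_1).$$
Note that $C_1\cap C'=\emptyset$.

Let $R$ be the fiberwise component of $V_0'\setminus C_1$ containing $K'$. Let $X$ be the open set of points of $R$ that are joined to $K_1$ by $k-1$ short paths in $\Omega\setminus\overline{V_1}$. We claim that $X$ meets every fiber. Start at a point of $L$, go along $k-1$ short paths in $A$ to a point $y\in Y'$, and continue inside $V_0'$ to $K'$. This path misses $\overline{V_1}$, so it meets $C_1$ only in $K_1$. If its last point in $K_1$ precedes $y$, then $y\in X$. Otherwise the points immediately following this last point belong to $X$. This proves the claim.

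By (F2) and Lemma~\ref{l:grow}, there is a $B$-continuum $K_1'$ with $K'\subset K_1'\subset R$ which meets $X$ in every fiber. Put $C_1'=C'\cup K_1'$. Let $G_1$ be the fiberwise component of $G\setminus C$ containing $\Omega$. It is a $B$-plane and contains $K_1$ and $V_0'$. We have
$$C_1\setminus K_1\subset V_1,\qquad C_1'\setminus K_1'\subset C'.$$
Hence $(G_1;C_1,K_1;C_1',K_1')$ is a gap of length $\le k-1$, and $C_1'\subset U$. Apply the inductive hypothesis to this gap. Since $G_1\cup C_1'$ misses $C$, putting $C$ in front of the resulting chain completes the proof.
\end{proof}

Let $a^-,a^+$ be disjoint sections of $\partial E\to B$. A chain $(X_i)_{i\in\IZ}$ in $O$ {\em joins} $a^-$ to $a^+$ if its members converge to $a^\pm$ as $i\to\pm\infty$, uniformly over $B$. By transport, hulls of sets converging to $a^\pm$ also converge to $a^\pm$.

\begin{lemma}\label{l:ref}
Let $(U_i)_{i\in\IZ}$ be a chain of fiberwise connected open subsets of $O$ joining $a^-$ to $a^+$, and let $(C_i)$ be a chain of $B$-continua with $C_i\subset U_i$. For every $\e>0$ there is a chain of $B$-continua, divided into consecutive segments $J_i$, $i\in\IZ$, such that
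\begin{enumerate}
\item $\phi$ has oscillation $<\e$ on each member;
\item $J_i$ has at least $100$ members, and they lie in the hull of $U_{6i-1}\cup\dots\cup U_{6i+7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau=\e/15$. We first describe how to replace a group $C_r,\dots,C_s$ of consecutive members. Let $G$ be the hull of a thin fiberwise connected neighborhood of $C_{r-1}\cup\dots\cup C_{s+1}$. By (F3), $G$ misses all $C_i$ with $i\le r-3$ or $i\ge s+3$. Therefore
$$(G;\ C_{r-2}\cup C_{r-1},\ C_{r-1};\ C_{s+1}\cup C_{s+2},\ C_{s+1})$$
is a gap. In each fiber a path near $C_r\cup\dots\cup C_s$ joins $C_{r-1}$ to $C_{s+1}$ and misses $C_{r-2}\cup C_{s+2}$. By (F1) and compactness, the gap has length $\le k$ for all large $k$; we take $k\ge100$.

Lemma~\ref{l:step} now gives a new chain. In it the group is replaced by $k$ members of oscillation $\le7\tau$. The two members on each side of the group are merged into one, and one of the two merged members is enlarged within an arbitrarily thin neighborhood. Groups separated by at least five members can be replaced simultaneously, since by (F3) the corresponding sets $G$ are disjoint.

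First replace all the one-member groups $C_{6i}$. Between two successive strings of new members there remain three members. Next replace all these triples. Every member now has oscillation $<15\tau$. Let $J_i$ consist of the members coming from the replacement of $C_{6i}$ and of the triple that follows it. If all neighborhoods are thin enough, then (2) holds.
\end{proof}

A {\em $B$-crosscut} is a fiber-preserving embedding $B\times J\to E$, where $J$ is an arc, which meets $\partial E$ exactly at the ends of $J$. A {\em $B$-circle} is a fiber-preserving embedding $B\times S^1\to E\setminus\partial E$.

\begin{lemma}\label{l:arc}
{\rm(1)} Let $(O_i)_{i\in\IZ}$ be a chain of $B$-planes in $O$ joining $a^-$ to $a^+$. Then there is a $B$-crosscut $\gamma:B\times[-\infty,\infty]\to E$ from $a^-$ to $a^+$ such that $\gamma(b,t)$ lies in the hull of $\bigcup_{|i-t|\le16}O_i$ for $t\in\IR$.

{\rm(2)} Each point of $B$ has a compact neighborhood $B'$ over which there is a $B'$-circle bounding a disk in every fiber.
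\end{lemma}

\begin{proof}
(1) By (F2) and Lemma~\ref{l:sec}, there is a chain of $B$-continua $C^0_i\subset U_i^0=O_i$. Let $(\phi_k)$ be a test sequence for $O$. Applying Lemma~\ref{l:ref} repeatedly, construct chains of $B$-continua $(C_j^k)_j$ and chains of their fiberwise connected open neighborhoods $(U_j^k)_j$. Choose them so that $\phi_k$ has oscillation $<1/k$ on the union of any $31$ consecutive sets $U_j^k$, and so that each $U_j^k$ is relatively compact in the hull given by Lemma~\ref{l:ref}\,(2).

Attach to $C_i^0$ the interval $I_i^0=[i,i+1)$. To obtain the intervals of stage $k+1$, divide $I^k_{6i}\cup\dots\cup I^k_{6i+5}$ into equal half-open intervals, one for each member of $J_i$. Their lengths tend to $0$ as $k\to\infty$. For $t\in I_j^k$ let $W_k(t)$ be the hull of $U^k_{j-15}\cup\dots\cup U^k_{j+15}$.

If $6i\le j\le6i+5$, then the members defining $W_{k+1}(t)$ belong to $J_{i-1}\cup J_i\cup J_{i+1}$. So they lie in the hull of $U^k_{6i-7}\cup\dots\cup U^k_{6i+13}$. It follows that $W_{k+1}(t)$ is relatively compact in $W_k(t)$. By tameness, $\phi_k$ has oscillation $<1/k$ on $W_k(t)$. Hence $\bigcap_kW_k(t)$ has exactly one point $\gamma(b,t)$ in the fiber over $b$.

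For $t$ in $I_j^k$ or in an adjacent interval, $\phi_k(\gamma(b,t))$ differs by less than $1/k$ from the maximum of $\phi_k$ on $(C_j^k)_b$, which is continuous in $b$. Each test function occurs infinitely often, so its composition with $\gamma$ is continuous. Thus $\gamma$ is continuous, and it extends to $t=\pm\infty$ by $a^\pm$. If $t\ne t'$, then $W_k(t)$ and $W_k(t')$ are disjoint for large $k$, by (F3). So $\gamma$ is an embedding.

(2) Take a Jordan curve inside a small disk in the given fiber and divide it into $600$ arcs. Over a small compact neighborhood $B'$, thicken the disk to a $B'$-plane $O$ and the arcs to thin $B'$-planes. These form a cyclic chain in which the hull of any $40$ consecutive members misses the hull of the opposite $40$.

Repeat the proofs of Lemma~\ref{l:ref} and of (1) with cyclic chains, choosing the numbers $k$ so that the length of each chain is divisible by $6$. The ends of a chain were used only to know that the members remote from a short string of members miss the hull of that string. This remains true, since their union is fiberwise connected and contains a member lying in the opposite initial hull. We obtain a $B'$-circle in $O$.
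\end{proof}

We say that a function $\rho$ {\em drops by less than $\e$} along a path $\gamma$ if $\rho(\gamma(t))>\rho(\gamma(s))-\e$ whenever $s<t$.

\begin{lemma}\label{l:cross}
Suppose that $\partial E\to B$ is a trivial bundle. Let $N\subset E$ be an open set with simply connected fibers which contains the sections $a^\pm$. Then $N$ contains a $B$-crosscut from $a^-$ to $a^+$.

Moreover, let $\rho$ be tame in $O=N\setminus\partial E$, and suppose that each fiber of $N$ contains a path from $a^-$ to $a^+$ along which $\rho$ drops by less than $\e$. Then the crosscut can be chosen so that $\rho$ drops by less than $400\e$ along it.
\end{lemma}

\begin{proof}
The first assertion is the case $\rho=0$ of the second. Rescale $\rho$ so that $\e=1/10$. Choose disjoint continuous families $e^\pm$ of small arcs in $N\cap\partial E$ ending at $a^\pm$, on which $\rho$ has oscillation $<\e$. In each fiber of $N$ the other ends of $e^-$ and $e^+$ are joined by a path which misses $a^\pm$ and along which $\rho$ drops by less than $3\e$. By transport and compactness, these paths can be taken to miss fixed small neighborhoods $H^\pm$ of $a^\pm$. We may assume that $|\rho(x)-\rho(a^\pm(p(x)))|<\e$ on $\overline{H^\pm}$.

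By Tietze's theorem, there are continuous functions $u^\pm\ge0$, defined off $a^\pm$, which vanish outside $H^\pm$, tend to $\infty$ at $a^\pm$, and are monotone along $e^\pm$. Put $v=\rho+u^+-u^-$. In each fiber the arcs $e^\pm$ and the joining path form a line along which $v$ goes from $-\infty$ to $+\infty$ and drops by less than $1/2$.

Work in $N$ with $a^\pm$ removed. Let $A_j^-$ be the fiberwise component of $\{v<j+1\}$ containing the part of $e^-$ near $a^-$. Let $A_j^+$ be that of $\{v>j-1\}$ containing the part of $e^+$ near $a^+$. A point of the line with $v=j+1/2$ lies in $A_j^-\cap A_{j+1}^+$. Together with (F4), this shows that the open sets $X_j=A_j^-\cap A_j^+\cap O$ are fiberwise connected and form a chain joining $a^-$ to $a^+$. By (F3), so do their hulls. Let $\gamma$ be the crosscut provided by Lemma~\ref{l:arc}\,(1).

Fix a fiber and put $r_j=\min\{\max\{j,\rho(a^-)\},\rho(a^+)\}$. We claim that $|\rho(x)-r_j|<3$ for $x\in X_j$. If $x\in H^+$, then $|\rho(x)-\rho(a^+)|<\e$ and $j+1>\rho(x)$, which gives the claim. The case $x\in H^-$ is similar. Otherwise $|\rho(x)-j|<1$, and $A_j^\pm$ meets the frontier of $H^\pm$, where $v=\rho$. So $\rho(a^-)-1-\e<j<\rho(a^+)+1+\e$, and the claim follows again. By tameness, $|\rho(\gamma(t))-r_{\lfloor t\rfloor}|<20$. As $r_j$ is non-decreasing, $\rho$ drops by less than $40=400\e$ along $\gamma$.
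\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

We need two known results. First, a completely regular map whose fibers are compact one-dimensional polyhedra is locally trivial \cite{RSS}. This applies to $\partial E\to B$. The second result is a consequence of the main theorem of \cite{Y}, see also \cite[\S3]{BMSY}.

\begin{theorem}[Yagasaki]\label{Yag}
Let $P$ be a subpolyhedron of a surface $M$. Every embedding $f:P\to M$ which satisfies $f^{-1}(\partial M)=P\cap\partial M$ and is close enough to the inclusion extends to a homeomorphism of $M$ close to the identity.
\end{theorem}

By the Schoenflies theorem, this applies to the union of the boundary of a fiber with finitely many disjoint crosscuts or with a circle. So transport can be chosen to respect given $B$-crosscuts or a given $B$-circle. Hence the closed pieces into which they divide the fibers again form completely regular families.

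In Lemmas~\ref{l:unf}--\ref{l:disk} the fibers of $p$ are disks, $\partial E\to B$ is trivial, and tameness refers to $E\setminus\partial E$. A {\em subdivision} of $E$ into {\em cells} is obtained by finitely many successive divisions of a cell by a $B$-crosscut, starting from the single cell $E$. Each cell is again a completely regular family of disks with trivial boundary.

\begin{lemma}\label{l:unf}
Let $\phi$ be tame, let $a$ be a section of $\partial E\to B$, and let $\delta>0$. There is a tame function $\rho\ge0$ vanishing on $a$ such that
\begin{enumerate}
\item for each $\e>0$ and $x\in E$ there is a path from $a$ to $x$ along which $\rho$ drops by less than $\e$;
\item $\osc_X\phi\le2\osc_X\rho+4\delta$ for every connected subset $X$ of a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant $\Lambda>0$ put
$$\rho(x)=\inf\big(\Var g+\Lambda\|g-\phi\circ\gamma\|_\infty\big),$$
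where $\gamma$ runs over paths from $a$ to $x$, $g$ runs over continuous real functions on $[0,1]$, and $\Var$ denotes total variation. By transport, $\rho$ is continuous. By compactness, every $x$ admits a pair $(\gamma,g)$ with $\|g-\phi\circ\gamma\|_\infty<\delta/2$ and with $\Var g$ bounded independently of $x$. So for large $\Lambda$ all nearly optimal pairs satisfy $\|g-\phi\circ\gamma\|_\infty<\delta$. Fix such a $\Lambda$.

The function $\rho$ is constant on each component of a level set of $\phi$ in a fiber. Indeed, we can prolong $\gamma$ by a path running close to this component while keeping $g$ constant. Such a component, if it meets a disk $\Delta$, also meets $\partial\Delta$. Otherwise it could be surrounded in $\Delta$ by a Jordan curve missing the level set, contrary to the tameness of $\phi$. Hence $\rho$ is tame.

For each $\eta>0$, a nearly optimal path for $x$ lies in $\{\rho<\rho(x)+\eta\}$. Follow it backwards from $x$ until $\rho$ has decreased by $2\eta$ or $a$ is reached, and repeat. After finitely many steps this gives (1), provided $3\eta<\e$.

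To prove (2), let $x,y\in X$ satisfy $\phi(x)-\phi(y)=2h>0$. Since a disk is unicoherent, some component $K$ of the level set $\{\phi=\phi(y)+h\}$ separates $x$ from $y$. Then $K$ meets $X$. For one of the two points, say $x$, every path from $a$ to this point meets $K$. Stopping a nearly optimal pair for $x$ at $K$, we get $\rho(x)\ge\rho(K)+h-2\delta$. Thus $\osc_X\rho\ge h-2\delta$.
\end{proof}

\begin{lemma}\label{l:sub}
For each $\eta>0$ there is a subdivision of $E$ in which all fibers of all cells have diameter $<\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tame} and compactness, finitely many tame functions uniformly separate all pairs of points of a fiber at distance $\ge\eta$. They remain tame in every cell. So it suffices to make the oscillation of one tame function $\phi$ small on all cells. By tameness and Lemma~\ref{l:unf}\,(2), it suffices to find, for the function $\rho$ of that lemma and any $\tau>0$, a subdivision such that $\rho$ has oscillation $<7\tau$ on the boundary of each cell.

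Choose sections $a,a_1,\dots,a_m$ of $\partial E$ in cyclic order such that $\rho$ has oscillation $<\tau$ on each of the $m+1$ arcs between them. We construct a fan of $B$-crosscuts $\gamma_i$ from $a$ to $a_i$. Here $\gamma_1$ is a crosscut of $E$, and $\gamma_{i+1}$ is a crosscut of the cell $D_i$ which is cut off by $\gamma_i$ and contains $a_{i+1}$.

By Lemmas~\ref{l:unf}\,(1) and \ref{l:cross}, the drop of $\rho$ along $\gamma_1$ can be made less than any prescribed $\e_1>0$. Suppose that the drop along $\gamma_i$ is less than $\e_i$. Take a path from $a$ to $a_{i+1}$ with drop less than $\e_i$, and replace its part preceding its last point on $\gamma_i$ by the corresponding part of $\gamma_i$. The new path lies in $D_i$ and has drop less than $2\e_i$. Lemma~\ref{l:cross} gives $\gamma_{i+1}$ with drop less than $\e_{i+1}=800\e_i$. Choose $\e_1$ so that $\e_m<\tau$.

Each cell $D$ of the fan is now bounded by two families of arcs $\sigma,\sigma':B\times[0,1]\to\partial D$, going from $a$ to a common section $c$, along which $\rho$ drops by less than $2\tau$. Suppressing $b$ in the notation, put
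$$\mu(s)=\max_{s'\le s}\rho(\sigma(s'))+\tau s.$$
This function is continuous and strictly increasing, and $\rho\circ\sigma\le\mu<\rho\circ\sigma+3\tau$. Choose an integer $n>\max\rho/\tau$. For $0<j<n$ put $t_j=j\rho(c)/n$ and define $s_j$ by $\mu(s_j)=j\mu(1)/n$. The number $s_j$ depends continuously on $b$, and
$$\rho<t_j+3\tau\ \text{ on }\sigma([0,s_j]),\qquad \rho>t_j-3\tau\ \text{ on }\sigma([s_j,1]).$$
Define $s_j'$ in the same way from $\sigma'$.

For $j=1,\dots,n-1$ in turn, we join $\sigma(s_j)$ to $\sigma'(s_j')$ by a $B$-crosscut of the remaining cell containing $c$, inside the set $\{|\rho-t_j|<3\tau\}$. This is possible for the following reason. In the remaining cell the two points are joined within $\{\rho<t_j+3\tau\}$, along $\sigma$, the preceding crosscut (or the point $a$) and $\sigma'$. They are also joined through $c$ within $\{\rho>t_j-3\tau\}$. By (F4), they lie in one fiberwise component of $\{|\rho-t_j|<3\tau\}$. Its fibers are simply connected by tameness, so Lemma~\ref{l:cross} applies. On the boundary of each resulting cell, $\rho$ has oscillation $<7\tau$.
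\end{proof}

\begin{lemma}\label{l:disk}
Let $E'\to B$ be another completely regular map with disk fibers. Every fiber-preserving homeomorphism $\partial E\to\partial E'$ extends to a fiber-preserving homeomorphism $E\to E'$.
\end{lemma}

\begin{proof}
Suppose that the boundaries of a cell of $E$ and of a cell of $E'$ have been identified. Given a $B$-crosscut in one of them, Lemma~\ref{l:cross} provides a $B$-crosscut with the corresponding ends in the other. The identification extends to these crosscuts by means of their parametrizations. In this way any subdivision can be copied from one side to the other.

Apply Lemma~\ref{l:sub} alternately in $E$ and in $E'$. We obtain finer and finer matching subdivisions, in which the fibers of the cells at stage $k$ have diameter $<1/k$ on both sides. Let $R_k$ be the set of pairs $(x,x')$ lying over the same point of $B$ and in corresponding cells of stage $k$. These sets are closed and decreasing. The cells containing a given point correspond to cells with a common point. Hence the set of points $R_k$-related to a given point of $E$ or of $E'$ is non-empty and has diameter $<2/k$. Therefore $\bigcap_kR_k$ is the closed graph of a bijection $E\to E'$, which is the required homeomorphism.
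\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $b_0\in B$ and put $M=E_{b_0}$. We may replace $B$ by any compact neighborhood of $b_0$.

First suppose that $\partial M\ne\emptyset$. Choose a trivialization $B\times\partial M\to\partial E$ which is the identity over $b_0$. We show that it extends to a trivialization of $E$ near $b_0$. Choose disjoint crosscuts of $M$ dividing it into pieces whose closures are disks. Surround them by disjoint thin rectangles, each meeting $\partial M$ in two opposite sides.

For each crosscut, take the fiberwise component of a thin neighborhood of it in $E$ and fill in the holes. Over a small neighborhood of $b_0$ this is an open set with simply connected fibers, lying in the transported rectangle. By Lemma~\ref{l:cross}, it contains a $B$-crosscut whose ends are constant in the given trivialization. These $B$-crosscuts divide $M$ in the same way as the original ones, and by Theorem~\ref{Yag} they so divide all nearby fibers. Their parametrizations extend the trivialization to the boundaries of all the pieces. Lemma~\ref{l:disk} extends it over the pieces.

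If $\partial M=\emptyset$, then Lemma~\ref{l:arc}\,(2) gives a $B$-circle dividing $E$ into two completely regular families of surfaces with boundary. By the first case, the parametrization of this circle extends to trivializations of both families near $b_0$. Together they trivialize $E$.
\end{proof}

\section{Serre fibrations and quotient spaces of groups}\label{s:appl}

A map of compacta is {\em $0$-regular} if it is open and any two close points of a fiber are joined by a small path in that fiber, uniformly over the base. By a theorem of Hamstrom and Dyer \cite{HD}, a $0$-regular map whose fibers are all homeomorphic to a given surface is completely regular.

\begin{proof}[Proof of Theorem~\ref{Serre}]
By Theorem~\ref{main}, it is enough to check that $p$ is $0$-regular. This is known (cf.\ \cite{BCS1}), and we recall the argument.

Small homotopies have small lifts, in the following sense. Let paths $\omega_k$ in $E$ converge to a point $x$, and let homotopies $H_k$ of $p\omega_k$ converge to $p(x)$. As $E$ is locally path-connected, we can join the $\omega_k$ into one path ending at $x$. Extend the $H_k$ to a homotopy of its projection which is stationary at the end, and lift this homotopy keeping the end at $x$. We obtain lifts of the $H_k$ that start with $\omega_k$ and converge to $x$. In particular, small paths have small lifts, and so $p$ is open.

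Now let $x_k,y_k\in E_{b_k}$ converge to $x\in E_b$. Join $x_k$ to $x$ by a small path $\alpha_k$. Take a small lift of $p\alpha_k$ starting at $y_k$, and join its end to $x$ by a small path in $E_b$. This gives a small path from $x_k$ to $y_k$ whose projection contracts to $b_k$ through small loops based at $b_k$. A small lift of this contraction yields a small path from $x_k$ to $y_k$ in $E_{b_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
Let $q:G\to G/\HH(M)$ be the quotient map and let $B\subset G/\HH(M)$ be compact. Since $q$ is an open map of a Polish space onto a metrizable space, there is a compact set $L\subset G$ with $q(L)=B$. Let $E$ be the quotient of $L\times M$ by the closed equivalence relation
$$(g,h(x))\sim(gh,x),\qquad g,gh\in L,\quad h\in\HH(M).$$
Then $E$ is a compactum, and $p[g,x]=q(g)$ defines a map $E\to B$ with fibers homeomorphic to $M$. If $g_k\to g$ in $L$, then the homeomorphisms $[g,x]\mapsto[g_k,x]$ converge to the inclusion of the fiber. As $L$ is compact, it follows that $p$ is completely regular.

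By Theorem~\ref{main}, each point of $B$ has a compact neighborhood $B'$ with a trivialization $\theta:B'\times M\to p^{-1}(B')$. For $g\in L\cap q^{-1}(B')$ define $h_g\in\HH(M)$ by $\theta(q(g),x)=[g,h_g(x)]$. The map $g\mapsto gh_g$ is continuous and depends only on $q(g)$. It therefore induces a continuous section of $q$ over $B'$, which trivializes $q$ over $B'$.
\end{proof}

\end{document}
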